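\documentclass[12pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}
\title[The operator-valued triangle equality]
{An elementary proof of the Ando--Hayashi theorem
on the operator-valued triangle equality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\baselineskip=17pt

\begin{abstract}
Ando and Hayashi proved that bounded operators $X,Y$ on a Hilbert space
satisfy $|X+Y|=|X|+|Y|$ exactly when $X=U|X|$ and $Y=U|Y|$ for a single
partial isometry $U$. We give a short proof which uses one polar
decomposition and a one-line induction on operator inequalities.
No spectrum, numerical range or trace enters the argument.
\end{abstract}

\maketitle

\section{Introduction}

Thompson's triangle inequality~\cite{T1} says that square matrices $X,Y$
satisfy $|X+Y|\leq V|X|V^{*}+W|Y|W^{*}$ for suitable unitaries $V,W$,
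where $|X|=(X^{*}X)^{1/2}$. (See~\cite{AAP} for an infinite-dimensional
version and~\cite{BZ} for a recent survey.) By means of the trace,
Thompson~\cite{T2} also proved that equality can be attained precisely
when $X$ and $Y$ have a common unitary polar factor.

This description of equality breaks down in infinite dimensions.
Ando and Hayashi~\cite{AH} showed that it survives if the conjugating
unitaries are dropped: $|X+Y|=|X|+|Y|$ holds if and only if $X=U|X|$ and
$Y=U|Y|$ for some partial isometry $U$. Analogues were later obtained by
Aramba\v{s}i\'c and Raji\'c~\cite{AR} for Hilbert $C^{*}$-modules and by
Zhang~\cite{Z} for the quadratic symmetric modulus.

The simplest earlier proof that we know is the original one. It starts
from the polar decompositions $X=V|X|$ and $Y=W|Y|$, and its main task is
to show that the selfadjoint operator $i|X|(V^{*}W-I)|Y|$ vanishes.
For this, $|X|^{1/2}$ and $|Y|^{1/2}$ are factored through
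$(|X|+|Y|)^{1/2}$, a commutation relation between the resulting
contractions is established, and a spectrum is located by two uses of
$\sigma(ST)\setminus\{0\}=\sigma(TS)\setminus\{0\}$ and a numerical range
estimate. Finally $V$ and $W$ are glued into one partial isometry.

The purpose of this note is to give a proof which needs none of these
steps. We take $U$ to be the polar factor of $X+Y$ and consider the
defect $T=U^{*}X-|X|$. After a normalization, an induction shows that
every positive integer multiple of $T^{*}|Y|T$ lies below $|X|$, and this
forces $T=0$.

Two ingredients are borrowed. Multiplying $X$ and $Y$ by the adjoint of
the polar factor of their sum is the first step in the usual proof of
Thompson's inequality (see~\cite[Section~2]{BZ}). Iterating an inequality
of the form $R^{*}AR+D\leq A$ is a standard device in the stability and
inertia theory of Lyapunov and Stein (see~\cite{C} for that theory on
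Hilbert space). What we add is Lemma~2.1, where the device is applied
with $R=I+T$ and $D=T^{*}|Y|T$.

\section{Main Result}

Let $\mathfrak{H}$ be a complex Hilbert space of any dimension, let
$B(\mathfrak{H})$ be the algebra of bounded linear operators on it, and
let $I$ be the identity. For selfadjoint $M,N$ we write $M\leq N$ when
$N-M$ is positive; in that case $S^{*}MS\leq S^{*}NS$ for every $S$.
If $U$ is a partial isometry, then $I-U^{*}U$ and $I-UU^{*}$ are
orthogonal projections. Each $Z\in B(\mathfrak{H})$ has a polar
decomposition $Z=U|Z|$, in which $U$ is a partial isometry with
$U^{*}Z=|Z|$. We also use the implication
\begin{equation}\label{zero}
M\geq 0\ \text{ and }\ S^{*}MS=0\quad\Longrightarrow\quad MS=0,
\end{equation}
which holds because $S^{*}MS=(M^{1/2}S)^{*}(M^{1/2}S)$.

\begin{lem}\label{key}
Let $A,B,T\in B(\mathfrak{H})$ with $A,B\geq 0$. If
$|A+T|^{2}\leq A^{2}$ and $|B-T|^{2}\leq B^{2}$, then $T=0$.
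\end{lem}

\begin{proof}
Multiplying $A,B,T$ by the same positive number, we may assume that
$A+B\leq I$. When expanded, the hypotheses read
\begin{equation}\label{hyp}
AT+T^{*}A\leq -T^{*}T,\qquad BT+T^{*}B\geq T^{*}T.
\end{equation}
Put $R=I+T$ and $D=T^{*}BT\geq 0$. By \eqref{hyp},
\begin{align*}
R^{*}AR&=A+(AT+T^{*}A)+T^{*}AT\leq A-T^{*}(I-A)T\leq A-D,\\
R^{*}BR&=B+(BT+T^{*}B)+T^{*}BT\geq B.
\end{align*}
As $R$ commutes with $T$, the second line gives
$R^{*}DR=T^{*}(R^{*}BR)T\geq D$.

It follows that $A\geq nD$ for $n=0,1,2,\dots$. Indeed, this is true for
$n=0$, and if it is true for $n$, then
\[
A\geq D+R^{*}AR\geq D+nR^{*}DR\geq (n+1)D.
\]
Hence $D=0$. Now \eqref{zero} gives $BT=0$, and so
$T^{*}T\leq BT+T^{*}B=0$ by \eqref{hyp}.
\end{proof}

\begin{thm}[Ando--Hayashi~\cite{AH}]\label{main}
Operators $X,Y\in B(\mathfrak{H})$ satisfy $|X+Y|=|X|+|Y|$ if and only if
$X=U|X|$ and $Y=U|Y|$ for some partial isometry $U\in B(\mathfrak{H})$.
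\end{thm}

\begin{proof}
Set $A=|X|$ and $B=|Y|$.

Suppose that $X=UA$ and $Y=UB$ with $U$ a partial isometry. Then
$A(I-U^{*}U)A=A^{2}-X^{*}X=0$, so $U^{*}UA=A$ by \eqref{zero}.
Likewise $U^{*}UB=B$. Thus
\[
|X+Y|^{2}=(A+B)U^{*}U(A+B)=(A+B)^{2},
\]
and we take square roots.

For the converse, suppose that $|X+Y|=A+B$, and let $X+Y=U|X+Y|$ be the
polar decomposition. Since $U^{*}X+U^{*}Y=A+B$, we can put
\[
T=U^{*}X-A=B-U^{*}Y.
\]
Then
\[
|A+T|^{2}=X^{*}UU^{*}X\leq A^{2},\qquad
|B-T|^{2}=Y^{*}UU^{*}Y\leq B^{2}.
\]
By Lemma~\ref{key} we have $T=0$, that is, $U^{*}X=A$ and $U^{*}Y=B$.
Therefore $X^{*}(I-UU^{*})X=A^{2}-A^{2}=0$, and \eqref{zero} yields
$X=UU^{*}X=UA$. In the same way $Y=UB$.
\end{proof}

\begin{rem}
The same argument shows that the one-sided condition
$|X+Y|^{2}\geq(|X|+|Y|)^{2}$ already implies the triangle equality.
Keep the notation $A=|X|$, $B=|Y|$. The condition says that
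$\|(A+B)x\|\leq\|(X+Y)x\|$ for all $x\in\mathfrak{H}$, so the map
$(X+Y)x\mapsto(A+B)x$ is well defined and extends to a contraction $K$ on
$\mathfrak{H}$. Lemma~\ref{key}, applied to $T=KX-A=B-KY$, gives $KX=A$
and $KY=B$. Using \eqref{zero} with $M=I-K^{*}K$, we get $X=K^{*}A$ and
$Y=K^{*}B$. Hence $|X+Y|^{2}=(A+B)KK^{*}(A+B)\leq(A+B)^{2}$, and equality
follows.
\end{rem}

\end{document}
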